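\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Localizing acoustic and electromagnetic waves\\ in moving subdomains and in optimal time}
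\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solutions of the wave equation or of Maxwell's equations with Lipschitz coefficients that are excited on an open part of the boundary of a three-dimensional domain. The waves are required to tend to zero on a subdomain that moves more slowly than they do. We show that a measurable function is the almost everywhere limit of such waves if and only if it vanishes at almost all points that no signal can reach without entering the subdomain. We also obtain a necessary and sufficient travel time condition for the existence of waves that are arbitrarily large on one moving subdomain and arbitrarily small on another. This answers a question of Griesmaier and Senapati, and it gives the optimal form of their theorems for subdomains at rest. The speed limit cannot be raised, and for arbitrary time-varying subdomains no criterion in terms of travel times exists.
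\end{abstract}

{\small\noindent
Mathematics subject classifications: 35Q93 (35L05, 35Q61, 35B60)\\
Keywords: Localized waves, moving subdomains, Runge approximation, unique continuation\\
Short title: Localizing waves in moving subdomains}

\section{Introduction.}

Localized potentials are solutions of a partial differential equation that are generated from the boundary, are very large on one subdomain, and are very small on another. Gebauer \cite{Geb} constructed them for the conductivity equation by duality and unique continuation. They are used in uniqueness proofs and monotonicity methods for inverse problems, and they also exist for time-harmonic acoustic and electromagnetic waves \cite{HLL,HPS}.

Griesmaier and Senapati \cite{GS} recently carried this idea over to the time domain. Let waves in $\Omega\times(0,T)$ be excited on $\Gamma\subseteq\di\Omega$, let $D\Subset\Omega$ be a Lipschitz set with connected complement $\Omega_D=\Omega\setminus\ol D$, and let $B\not\subset D$ be open. Their main result \cite[Thm.~3.2]{GS} provides waves whose $L^2$-norms tend to infinity on $B\times(a,b)$ and to zero on $D\times(0,T)$, provided that
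\begin{equation}\label{eq:old}
 \sup_{x\in\Omega_D}d_{\Omega_D}(x,\Gamma)<b ,
\end{equation}
where $d_{\Omega_D}$ is the travel time within $\Omega_D$. They prove the same for Maxwell's equations with $C^2$ coefficients, and they leave open the case of subdomains that vary in time.

We solve this problem for subdomains that move more slowly than the waves, and we show what goes wrong for faster ones.

(i) \emph{Focusing in space:} Let $\Rc$ be the set of points in space-time that can be reached from $\Gamma$ below the wave speed without meeting the moving subdomain $D(t)$. Waves that tend to zero on $D(t)$ can converge almost everywhere on $\Rc$ to any prescribed measurable function, finite or infinite, whereas their limit must vanish outside $\Rc$. They can be localized in a second moving subdomain if and only if it meets $\Rc$ (Theorems~\ref{thm:main} and~\ref{thm:maxwell}). For subdomains at rest this replaces \eqref{eq:old} by the necessary and sufficient condition
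\begin{equation}\label{eq:new}
 \inf_{x\in B\setminus\ol D}d_{\Omega_D}(x,\Gamma)<b .
\end{equation}
No connectedness is assumed, and Lipschitz coefficients suffice for both equations.

(ii) \emph{Focusing in time:} As soon as a wave can arrive in $B$ before time $b$, there are waves that are large on $B\times(a,b)$ and small on $B$ at all other times (Theorem~\ref{thm:time}). In \cite{GS} smallness is obtained on one further interval, under additional conditions on its position.

(iii) \emph{The speed limit:} The existence statements in (i) remain true if $D(t)$ moves at the wave speed, and they fail for every larger speed. For general time-varying subdomains the existence of localized waves depends on the zeroth order coefficient of the wave equation, so it cannot be decided by travel times (Theorem~\ref{thm:fast}).

As in \cite{Geb,GS}, existence is proved by duality. We propagate the vanishing of an adjoint solution along families of timelike curves, using a local theorem of the type due to Tataru \cite{Tat}. This geometric principle is not new. It underlies the timelike tube theorem of Borchers and Araki (see \cite{Str,SW}), and unique continuation in the presence of moving obstacles was used by Stefanov \cite{Ste} and by Eskin and Ralston \cite{ER}. Our observation is that the curves which are needed fill only a set of measure zero. On compact sets avoiding it there is no obstruction to approximation at all, much as in Lavrentiev's theorem on polynomial approximation in the complex plane. The converse statements follow from a weighted energy estimate for an adjoint problem with singular damping inside $D(t)$.

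Local unique continuation for Maxwell's equations goes back to \cite{EINT,Ell}, and Honda and Lu \cite{HL} have extended Tataru's theorem for the scalar wave operator to Lipschitz metrics. For Maxwell's equations with Lipschitz coefficients we need rough lower order terms in divergence form, so we include a proof based on Tataru's method. Our results are qualitative: we give no bound on the size of the boundary data.

Section~\ref{sec:setting} introduces the two initial boundary value problems and the geometric notions. Sections~\ref{sec:wave} and~\ref{sec:maxwell} treat acoustic and electromagnetic waves, and Section~\ref{sec:fast} contains the counterexamples. The local unique continuation theorem is proved in the Appendix.

\section{The mathematical setting.}\label{sec:setting}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\Gamma\subseteq\di\Omega$ be nonempty and relatively open, and put $\Omega_T:=\Omega\times(0,T)$. All functions are real, and $\nabla$ is the gradient in $x$. We assume that $q\in L^\infty(\Omega)$ and that $c,\eps,\mu$ are positive Lipschitz functions on $\ol\Omega$. They are extended to $\R^3$ with the same bounds. The acoustic problem is
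\begin{equation}\label{eq:wave}
\begin{gathered}
 Pu:=c^{-2}\di_t^2u-\Delta u+qu=0\quad\text{in }\Omega_T,\\
 u|_{t=0}=\di_tu|_{t=0}=0,\qquad u|_{\di\Omega\times(0,T)}=f .
\end{gathered}
\end{equation}
The electromagnetic problem for $u=(E,H)$, with wave speed $c:=(\eps\mu)^{-1/2}$, is
\begin{equation}\label{eq:maxwell}
\begin{gathered}
 Pu:=(\eps\di_tE-\curl H,\ \mu\di_tH+\curl E)=0\quad\text{in }\Omega_T,\\
 u|_{t=0}=0,\qquad \nu\times E|_{\di\Omega\times(0,T)}=f .
\end{gathered}
\end{equation}
The formal adjoint is $P^*=P$ in the first case and $P^*=-P$ in the second. Let
\[
 M:=\bigl(\R^3\setminus(\di\Omega\setminus\Gamma)\bigr)\times(0,\infty).
\]
The data $f$ will always be the boundary values, in the sense of \eqref{eq:wave} or \eqref{eq:maxwell}, of some scalar or $\R^6$-valued $F\in C_c^\infty(M)$. In particular they are supported on $\Gamma$. In the setting of \cite{GS} such data are dense in the data spaces used there, so all estimates below extend to those spaces.

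The solution is $u_f=F+\tilde u$, where $P\tilde u=-PF$ with homogeneous initial and boundary conditions. For $g\in L^2(\Omega_T)$ we denote by $v_g$ the solution of $P^*v_g=g$ in $\Omega_T$ with homogeneous boundary conditions and zero data at $t=T$. Both are given by Duhamel's formula. The map $g\mapsto v_g$ is bounded into $C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$ for \eqref{eq:wave}, and into $C([0,T];L^2(\Omega))$ for \eqref{eq:maxwell}. We extend $g$ and $v_g$ by zero outside $\Omega_T$. We call $g$ \emph{non-radiating} if $\langle g,u_f\rangle_{L^2(\Omega_T)}=0$ for all $f$.

\begin{proposition}\label{pro:dual}
A source $g\in L^2(\Omega_T)$ is non-radiating if and only if $P^*v_g=g$ holds in $M$ in the sense of distributions.
\end{proposition}

\begin{proof}
Green's formula gives $\langle g,\tilde u\rangle=-\langle v_g,PF\rangle$. Hence $\langle g,u_f\rangle=\langle g,F\rangle-\langle v_g,PF\rangle$ for every $F\in C_c^\infty(M)$.
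\end{proof}

A Lipschitz curve $t\mapsto\gamma(t)$ is \emph{timelike} if $|\dot\gamma|\le\theta c(\gamma)$ a.e.\ for some $\theta\in(0,1)$. Let $K\subset\Omega\times[0,T]$ be compact. The \emph{reachable set} $\Rc(K)$ consists of all points $(\gamma(t_1),t_1)\in\Omega_T$, where $\gamma:[t_0,t_1]\to\Omega\cup\Gamma$ is timelike, $t_0>0$, $\gamma(t_0)\in\Gamma$, and the graph of $\gamma$ does not meet $K$.

A \emph{sweep} is a family of timelike curves $\gamma_s:[t_0,T]\to\Omega\cup\Gamma$, $s\in[0,1]$, with common $t_0>0$ and $\theta$, such that $(s,t)\mapsto\gamma_s(t)$ is Lipschitz and
\[
 \gamma_0(t)=\gamma_s(t_0)=x_0\qquad\text{for all $s,t$ and some }x_0\in\Gamma .
\]
Its \emph{trace} is the union of the graphs of the $\gamma_s$. The \emph{swept set} $\Sc(K)$ consists of the points of $\Omega_T$ that lie on a trace disjoint from $K$. Clearly $\Sc(K)\subseteq\Rc(K)\subseteq\Omega_T\setminus K$. Both sets are open, as one sees by adding a small bump to a curve or a sweep.

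A \emph{motion} is the flow $\Phi_t$, with $\Phi_0=\mathrm{id}$, of a vector field $V\in C^1(\R^3\times[0,T];\R^3)$ that vanishes for $x$ outside a compact subset of $\Omega$. It is \emph{subsonic} if $|V|<c$ everywhere. For $B\subseteq\Omega$ we write
\[
 B^\Phi_{a,b}:=\{(\Phi_t(y),t)\mid y\in B,\ a<t<b\},\qquad B^\Phi_T:=B^\Phi_{0,T}.
\]
If two subdomains are carried by different subsonic motions and their closures never meet, then a partition of unity yields one subsonic motion that carries both.

\begin{lemma}\label{lem:SR}
Let $\Phi$ be a motion with $|V|\le c$. Suppose that $(\Phi_s(y),s)\notin K$ implies $(\Phi_t(y),t)\notin K$ for all $t\in[s,T]$. Then $\Sc(K)=\Rc(K)$.
\end{lemma}

\begin{proof}
Let $\gamma:[t_0,t_1]\to\Omega\cup\Gamma$ be as in the definition of $\Rc(K)$. For $s\in[t_0,t_1]$ let $\gamma_s$ follow $\gamma$ up to time $s$ and solve $\dot x=\vartheta V(x,t)$ afterwards. For $\vartheta=1$ the graphs of these curves form a compact set disjoint from $K$. The same is therefore true for some $\vartheta<1$. Since $V=0$ on $\Gamma$, the curve $\gamma_{t_0}$ is constant. After rescaling $s$ we obtain a sweep through $(\gamma(t_1),t_1)$.
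\end{proof}

Finally, let $\Phi$ be subsonic, let $D\Subset\Omega$ be open, and let $K$ be the closure of $D^\Phi_T$. We define the \emph{arrival time}
\[
 \rho(y):=\inf\bigl(\{t\mid(\Phi_t(y),t)\in\Rc(K)\}\cup\{T\}\bigr)>0,\qquad y\in\Omega_D:=\Omega\setminus\ol D .
\]
The flow lines are timelike and $\Rc(K)$ is open, so
\begin{equation}\label{eq:R}
 \Rc(K)=\{(\Phi_t(y),t)\mid y\in\Omega_D,\ \rho(y)<t<T\}.
\end{equation}
If $V=0$, then $\rho=\min\{d_{\Omega_D}(\cdot,\Gamma),T\}$. Here $d_{\Omega_D}(y,\Gamma)\in(0,\infty]$ is the infimum of $\int|\dot\gamma|/c(\gamma)$ over all curves in $\Omega_D\cup\Gamma$ from $\Gamma$ to $y$.

\section{Localized solutions for the acoustic wave equation.}\label{sec:wave}

In this section $u_f$ is the solution of \eqref{eq:wave}.

\subsection{Localization in space}

The following theorem is our main result. For $V=0$ the condition in part (b) is \eqref{eq:new}.

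\begin{theorem}\label{thm:main}
Let $\Phi$ be a subsonic motion, let $D\Subset\Omega$ be a possibly empty open set with Lipschitz boundary, and let $K$ be the closure of $D^\Phi_T$.
\begin{itemize}
\item[(a)] Let $\psi:\Omega_T\to[-\infty,\infty]$ be measurable. There is a sequence $\{f_k\}$ with
\[
 u_{f_k}\to\psi\ \text{ a.e.\ in }\Omega_T\qquad\text{and}\qquad\|u_{f_k}\|_{L^2(D^\Phi_T)}\to0
\]
if and only if $\psi=0$ a.e.\ in $\Omega_T\setminus\Rc(K)$.
\item[(b)] Let $B\subseteq\Omega$ be open and $0\le a<b\le T$. There is a sequence $\{f_k\}$ with
\[
 \|u_{f_k}\|_{L^2(B^\Phi_{a,b})}\to\infty\qquad\text{and}\qquad\|u_{f_k}\|_{L^2(D^\Phi_T)}\to0
\]
if and only if $\rho(y)<b$ for some $y\in B\setminus\ol D$. Otherwise there is a constant $C$ such that $\|u_f\|_{L^2(B^\Phi_{a,b})}\le C\|u_f\|_{L^2(D^\Phi_T)}$ for all $f$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:SR} gives $\Sc(K)=\Rc(K)$. By Proposition~\ref{pro:approx} below, every measurable function on $\Rc(K)$ is thus the a.e.\ limit of waves that tend to zero in $L^2(K)$. By Proposition~\ref{pro:shadow} below, all waves that tend to zero in $L^2(D^\Phi_T)$ also do so in $L^2(\Zc_b)$, where
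\[
 \Zc_b:=\{(\Phi_t(y),t)\mid y\in\Omega_D,\ 0<t<b\le\rho(y)\},\qquad 0<b\le T .
\]
According to \eqref{eq:R}, the set $\Omega_T\setminus\Rc(K)$ is, up to a null set, the union of $D^\Phi_T$ and the sets $\Zc_b$ with rational $b$. So a subsequence tends to zero a.e.\ in $\Omega_T\setminus\Rc(K)$. This proves both directions of (a).

If $\rho(y)<b$ for some $y\in B\setminus\ol D$, then $B^\Phi_{a,b}\cap\Rc(K)$ is open and nonempty. We apply (a) with $\psi=\infty$ on $\Rc(K)$ and use Fatou's lemma. Otherwise $B^\Phi_{a,b}\subseteq\Zc_b\cup K$. Since $K\setminus D^\Phi_T$ is a null set, the estimate in (b) follows from Proposition~\ref{pro:shadow}.
\end{proof}

The first result used in this proof holds for arbitrary compact sets.

\begin{proposition}\label{pro:approx}
Let $K\subset\Omega\times[0,T]$ be compact. There is a null set $\Nc$ such that, for every compact $A\subset\Sc(K)\setminus\Nc$ and every $\psi\in L^2(A)$,
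\begin{equation}\label{eq:approx}
 \inf_f\bigl(\|u_f-\psi\|_{L^2(A)}+\|u_f\|_{L^2(K)}\bigr)=0 .
\end{equation}
Moreover, for every measurable $\psi:\Sc(K)\to[-\infty,\infty]$ there is a sequence $\{f_k\}$ with $u_{f_k}\to\psi$ a.e.\ in $\Sc(K)$ and $\|u_{f_k}\|_{L^2(K)}\to0$.
\end{proposition}

\begin{proof}
\emph{Step I:} We construct $\Nc$. Let $p=(x_p,t_p)\in\Sc(K)$, and take a sweep avoiding $K$ with $\gamma_1(t_p)=x_p$. We replace $\gamma_s(t)$ by $\gamma_s(\sigma(t))$, where $\sigma$ maps $[t_0,T]$ monotonically onto itself, equals $t_p$ near $t_p$, is uniformly close to the identity, and has Lipschitz constant close to $1$. The result is again a sweep avoiding $K$, and now $\gamma_1=x_p$ on an open interval around $t_p$. Choose a smooth $\chi$ that is supported in this interval and equals $1$ on a smaller open interval $I_p\ni t_p$. For $\delta>0$ let
\[
 Q_p:=x_p+(-\delta,\delta)^3,\qquad
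 \Gc_p:=\{z\in(-\delta,\delta)^3\mid\text{some coordinate of $z$ is rational}\}.
\]
If $\delta$ is small, then the curves $\gamma_1+\chi z$, $z\in\Gc_p$, take values in $\Omega\cup\Gamma$, are timelike with a common $\theta$, and avoid $K$. Let $\Nc_p$ be the union of their graphs and the trace of the sweep. This set is $\sigma$-compact and its time slices have measure zero in $\R^3$, so it is a null set.

Every $z\in\Gc_p$ is joined to $0$ by a polygon in $\Gc_p$. For instance, if $z_1$ is rational, one passes through $(z_1,0,0)$. Continuing the sweep along this polygon, we see that each point of $(x_p+\Gc_p)\times I_p$ lies on a sweep with trace in $\Nc_p$. Countably many of the boxes $Q_p\times I_p$ cover $\Sc(K)$, and we let $\Nc$ be the union of the corresponding sets $\Nc_p$.

\emph{Step II:} To prove \eqref{eq:approx} it suffices, by orthogonality, to show that every non-radiating $g\in L^2(K\cup A)$ vanishes on $A$. Consider one of the selected boxes. Since $\Nc_p$ does not meet $K\cup A$, the set $(x_p+\Gc_p)\times I_p$ lies in the open set $\Sc(K\cup A)$. There $\di_tv_g=0$ by Lemma~\ref{lem:sweep} below. Hence, for $\vartheta\in C_c^\infty(I_p)$, the function
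\begin{equation}\label{eq:W}
 W(x):=\int v_g(x,t)\vartheta'(t)\,dt,\qquad x\in Q_p,
\end{equation}
vanishes in a neighborhood of $x_p+\Gc_p$. It belongs to $H^1(Q_p)$. If $\zeta$ is a step function of $x_j$ whose finitely many jumps lie on planes of $x_p+\Gc_p$, then $\nabla(\zeta W)=\zeta\nabla W$. Letting $\zeta\to x_j$ uniformly gives $\nabla(x_jW)=x_j\nabla W$, which means that $W=0$.

Thus $\di_tv_g=0$ in all of $\Sc(K)$. The coefficients do not depend on $t$, so $\di_tg=0$ in $\Sc(K)$ as well. In this open set $g=\one_Ag$, and $A$ is a compact subset of it. Therefore $\di_t(\one_Ag)=0$ in $\R^4$, and $\one_Ag=0$.

\emph{Step III:} Let $\psi_k$ be the truncation of $\psi$ at $\pm k$. Choose compact sets $A_k\subset\Sc(K)\setminus\Nc$ with $|\Sc(K)\setminus A_k|<2^{-k}$, and then $f_k$ with $\|u_{f_k}-\psi_k\|_{L^2(A_k)}+\|u_{f_k}\|_{L^2(K)}<2^{-k}$. The series $\sum_k\one_{A_k}|u_{f_k}-\psi_k|^2$ converges a.e., and almost every point of $\Sc(K)$ lies in all but finitely many $A_k$. Hence $u_{f_k}\to\psi$ a.e.\ in $\Sc(K)$.
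\end{proof}

Step II relied on the following version of the timelike tube principle (cf.\ \cite{ER,Str,SW}).

\begin{lemma}\label{lem:sweep}
Let $g$ be non-radiating and zero outside a compact set $\Sigma\subset\Omega\times[0,T]$. Then $v_g=0$ in $\Sc(\Sigma)$.
\end{lemma}

\begin{proof}
Consider a sweep avoiding $\Sigma$, and choose $x_e\notin\ol\Omega$ very close to its base point $x_0$. We extend each $\gamma_s$ to $I:=[t_0/2,T+1]$ by running along the segment from $x_e$ to $x_0$ before time $t_0$ and resting after time $T$. For $s\in[-1,0]$ we put $\gamma_s:=x_e+(1+s)(\gamma_0-x_e)$. If $x_e$ is close enough to $x_0$, all these curves are timelike with the same $\theta$, and their graphs form a compact set $Y\subset M\setminus\Sigma$. Fix $r\in(0,1)$ so small that
\begin{itemize}
\item the $3r$-neighborhood of $Y$ lies in $M\setminus\Sigma$, and $\operatorname{dist}(x_e,\Omega)>2r$;
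\item $\theta c(x')<c(x)$ whenever $|x-x'|\le2r$.
\end{itemize}

\emph{Claim.} Suppose that $w$ vanishes for $x\notin\ol\Omega$ and for $t>T+r$, and that in the $2r$-neighborhood of $Y$ it is an $H^1_{\rm loc}$-solution of an equation of the form \eqref{eq:A}. Then $w=0$ wherever $t\in I$ and $|x-\gamma_s(t)|<r/2$ for some $s$.

By Proposition~\ref{pro:dual} the claim applies to $w=v_g$, and this gives the lemma.

To prove the claim, continue $\gamma_s$ by constants beyond $I$ and mollify it in $t$. We use one kernel for all $s$, so narrow that $\gamma_s$ varies by at most $r/2$ over its width. The resulting smooth curves satisfy $|\tilde\gamma_s-\gamma_s|\le r/2$, and
\begin{equation}\label{eq:slow}
 |\di_t\tilde\gamma_s(t)|<c(x)\qquad\text{if }|x-\tilde\gamma_s(t)|\le r .
\end{equation}
The function
\[
 d(s):=\min\Bigl\{r,\ \inf\bigl\{|x-\tilde\gamma_s(t)|\bigm|(x,t)\in\supp w,\ t\in I\bigr\}\Bigr\}
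\]
is continuous on $[-1,1]$, and $d(-1)=r$. Suppose that $0<d(s)<r$. Then the infimum is attained at a point $p\in\supp w$. Its time coordinate is not an endpoint of $I$, because $w=0$ for $|x-x_e|<2r$ and for $t>T+r$. Near $p$ the function $w$ vanishes where $\psi:=d(s)^2-|x-\tilde\gamma_s(t)|^2$ is positive, and \eqref{eq:slow} gives $|\di_t\psi|<c|\nabla\psi|$ at $p$. Theorem~\ref{thm:ucp} shows that $p\notin\supp w$, a contradiction. So $d$ takes no value in $(0,r)$. Hence $d\equiv r$, and the claim follows.
\end{proof}

The second result used for Theorem~\ref{thm:main} is an estimate in the shadow of $D$. The set $\Zc_b$ may touch both $D^\Phi_T$ and $\Rc(K)$. This is what settles the case of equality in \eqref{eq:new}.

\begin{proposition}\label{pro:shadow}
Under the assumptions of Theorem~\ref{thm:main}, and for $0<b\le T$, there is a constant $C$ such that $\|u_f\|_{L^2(\Zc_b)}\le C\|u_f\|_{L^2(D^\Phi_T)}$ for all $f$.
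\end{proposition}

\begin{proof}
We write $\Dc:=D^\Phi_T$ and $X:=\di_t+V\cdot\nabla$. By compactness $|V|\le\theta c$ for some $\theta<1$.

\emph{Step I:} We construct a weight. There is $\eta>0$ such that $t\mapsto\Phi_t(y(t))$ is timelike whenever $|\dot y|\le\eta$. Hence $|\rho(y)-\rho(y')|\le|y-y'|/\eta$ if the segment from $y$ to $y'$ lies in $\Omega_D$. Since $\Omega_D$ has Lipschitz boundary, $\rho$ extends to a Lipschitz function on $\R^3$. Short segments entering $\Omega$ from $\Gamma$ show that $\rho=0$ on $\Gamma$. We put
\[
 \sigma:=\min\{\rho,b\},\qquad\phi(\Phi_t(y),t):=\sigma(y)-t,\qquad\kappa:=-\di_t\phi-c|\nabla\phi| .
\]
Then $\phi$ is Lipschitz, $X\phi=-1$, $\phi=-t$ on $\Gamma$, $\phi>0$ on $\Zc_b$, and $\phi<0$ on $\Rc(K)$. We claim that
\begin{equation}\label{eq:HJ}
 \kappa\ge\one_{\Zc_b}-C_0\phi\qquad\text{a.e.\ in }\{\phi>0\}\setminus\Dc .
\end{equation}
Let $y\in\Omega_D$ be a point where $\sigma$ is differentiable. Along the flow line of $y$,
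\[
 \nabla\phi=D\Phi_t(y)^{-\top}\nabla\sigma(y),\qquad\kappa=1+V\cdot\nabla\phi-c|\nabla\phi| .
\]
So $\kappa$ is Lipschitz in $t$ along this line, with a constant $C_0$ independent of $y$. If $\rho(y)\ge b$, then $\sigma$ is maximal at $y$, so $\nabla\sigma(y)=0$ and $\kappa=1$. If $\rho(y)<b$, then $p:=(\Phi_{\rho(y)}(y),\rho(y))\in\Omega_T\setminus K$ lies in the closure of $\Rc(K)$. So does $p+s(\xi,1)$ if $|\xi|$ is less than the wave speed at $p$ and $s>0$ is small. As $\phi(p)=0$, we get $\di_t\phi(p)+\xi\cdot\nabla\phi(p)\le0$ for these $\xi$, that is, $\kappa(p)\ge0$. Consequently $\kappa\ge-C_0|\rho(y)-t|$ along the flow line. This proves \eqref{eq:HJ}.

\emph{Step II:} We recall the energy identity for the multiplier $X$. For $v=v_G$ with $G\in L^2(\Omega_T)$ let
\[
 \ell:=\tfrac12\bigl(|\nabla v|^2-c^{-2}|\di_tv|^2+v^2\bigr),\qquad
 e:=c^{-2}\di_tv\,Xv+\ell,\qquad J:=-Xv\,\nabla v+\ell V .
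\]
Since $|V|\le\theta c$, the density $e$ is comparable to $|\di_tv|^2+|\nabla v|^2+v^2$. Moreover $|J|\le ce$, because
\[
 e^2-c^{-2}|J|^2=c^{-2}v^2|Xv|^2+(1-c^{-2}|V|^2)\ell^2 .
\]
The product rule gives $G\,Xv=\di_te+\diver J+R$ with $|R|\le C_1e$. Therefore every Lipschitz function $m\ge0$ satisfies
\begin{equation}\label{eq:energy}
 \int_{\Omega_T}(e\,\di_tm+J\cdot\nabla m)\le\int_{\Omega_T}m\,(C_1e-G\,Xv).
\end{equation}
To justify this, first let $G\in C_c^\infty((0,T);L^2(\Omega))$. Then $v$ is smooth in $t$, $\Delta v\in L^2(\Omega_T)$, and $v$ is locally in $H^2$. No lateral boundary terms arise, since $V=0$ near $\di\Omega$ and $\di_tv(t)\in H^1_0(\Omega)$. The term at $t=T$ vanishes, and the term at $t=0$ has the favorable sign. The general case follows by density.

Now put $\Theta:=-\one_{\{\phi>0\}}(e\,\di_t\phi+J\cdot\nabla\phi)$. From $|J|\le ce$ and \eqref{eq:HJ} we get
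\begin{equation}\label{eq:out}
 \Theta\ge(\one_{\Zc_b}-C_0\phi_+)\,e\qquad\text{a.e.\ in }\Omega_T\setminus\Dc .
\end{equation}
Where $\phi>0$, the identity $X\phi=-1$ gives $\Theta=\ell-Xv\,(c^{-2}\di_t\phi\,\di_tv-\nabla\phi\cdot\nabla v)$. Substituting $\di_tv=Xv-V\cdot\nabla v$, we find that this is at least $\frac12(1-\theta^2)|\nabla v|^2-C|Xv|(|\nabla v|+|Xv|)$. Hence
\begin{equation}\label{eq:in}
 \Theta\ge-C_2|Xv|^2\qquad\text{a.e.\ in }\Dc .
\end{equation}

\emph{Step III:} Given $g\in L^2(\Zc_b)$, we construct $h\in L^2(\Dc)$ such that $g+h$ is non-radiating. For $\delta>0$ let $\phi_\delta:=\phi_++\delta$, and solve
\[
 v=v_{g+h_\delta},\qquad h_\delta=(C_2+1)\,\one_\Dc\,\phi_\delta^{-1}Xv .
\]
This is a backward wave equation with bounded first order coefficients, so Picard iteration gives a solution. We use \eqref{eq:energy} with $m:=\exp(\Lambda t)/\phi_\delta$ and $\Lambda:=C_0+C_1+1$. The integrand on its left side is $m(\Lambda e+\Theta/\phi_\delta)$. By \eqref{eq:out} and \eqref{eq:in},
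\[
 \int_{\Omega_T}me+\int_{\Zc_b}\frac{me}{\phi_\delta}+\int_\Dc\frac{m|Xv|^2}{\phi_\delta}
 \le\int_{\Zc_b}m|g||Xv|
 \le C\|g\|_{L^2}\Bigl(\int_{\Zc_b}\frac{me}{\phi_\delta}\Bigr)^{1/2},
\]
with $C$ independent of $\delta$ and $g$. So the left side is at most $C^2\|g\|_{L^2}^2$. In particular, with a new $C$,
\[
 \|h_\delta\|_{L^2(\Dc)}\le C\|g\|_{L^2},\qquad\int_{\{\phi<0\}}|v_{g+h_\delta}|^2\le C\delta\|g\|_{L^2}^2 .
\]
Let $h$ be a weak limit point of $h_\delta$ as $\delta\to0$. Then $\|h\|_{L^2(\Dc)}\le C\|g\|_{L^2}$ and $v_{g+h}=0$ in $\{\phi<0\}$. Thus $v_{g+h}$ and $g+h$ vanish near $\Gamma\times(0,\infty)$, and $Pv_{g+h}=g+h$ holds in all of $M$. By Proposition~\ref{pro:dual},
\[
 |\langle g,u_f\rangle|=|\langle h,u_f\rangle|\le C\|g\|_{L^2}\|u_f\|_{L^2(\Dc)} .
\]
Choosing $g=\one_{\Zc_b}u_f$ completes the proof.
\end{proof}

\begin{remark}\label{rem:sonic}
Strict subsonicity and the regularity of $\di D$ are needed only for the converse statements. Let $K$ be any compact set as in Lemma~\ref{lem:SR}. Its time slices may advance at the wave speed, and they may shrink or split at any speed. Proposition~\ref{pro:approx} gives a single sequence with $\|u_{f_k}\|_{L^2(K)}\to0$ and $\|u_{f_k}\|_{L^2(\Bc)}\to\infty$ for every measurable $\Bc\subseteq\Omega_T$ with $|\Bc\cap\Rc(K)|>0$. We do not claim the converse in this generality.\hfill$\lozenge$
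\end{remark}

\begin{remark}
As in \cite{GS}, the data can be computed by Tikhonov regularization. Under the regularity assumptions of that paper, $\mathbb L:f\mapsto u_f|_{K\cup A}$ is bounded from $L^2(\Gamma\times(0,T))$ to $L^2(K\cup A)$. By \eqref{eq:approx}, $\one_A\psi$ lies in the closure of its range. Hence $f_\beta:=(\mathbb L^*\mathbb L+\beta\mathbb I)^{-1}\mathbb L^*[\one_A\psi]$ satisfies $\mathbb Lf_\beta\to\one_A\psi$ as $\beta\to0+$.\hfill$\lozenge$
\end{remark}

\subsection{Localization in time}

For localization in time the only obstruction is that the waves have to arrive.

\begin{theorem}\label{thm:time}
Let $B\Subset\Omega$ be open and $0\le a<b\le T$. There is a sequence $\{f_k\}$ with
\[
 \|u_{f_k}\|_{L^2(B\times(a,b))}\to\infty\qquad\text{and}\qquad\|u_{f_k}\|_{L^2(B\times((0,T)\setminus(a,b)))}\to0
\]
if and only if $d_\Omega(x,\Gamma)<b$ for some $x\in B$.
\end{theorem}

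\begin{proof}
Necessity follows from Theorem~\ref{thm:main}(b) with $D=\emptyset$ and $V=0$. Conversely, let $\beta$ be a timelike curve in $\Omega\cup\Gamma$ with $\beta(0)\in\Gamma$ that first meets $\ol B$ at a time $l<b$. Choose $t_*$ and $\eta>0$ with $[t_*-\eta,t_*+\eta]\subset(\max\{a,l\},b)$. Continuing $\beta|_{[0,l]}$ by a short segment, we may assume that $\beta(l+\eta)\in B$. Then
\begin{equation}\label{eq:tent}
 \gamma_s(t):=\beta\bigl(s\,(l+\eta-|t-t_*|)_+\bigr),\qquad t_*-l-\eta\le t\le T,
\end{equation}
is a sweep, and $\gamma_s(t)\in\ol B$ is possible only if $|t-t_*|\le\eta$. So it avoids $K:=\ol B\times([0,a]\cup[b,T])$, and the open set $\Sc(K)$ meets $B\times(a,b)$. Now apply Proposition~\ref{pro:approx} with $\psi=\infty$ and Fatou's lemma.
\end{proof}

\section{Localized solutions for the Maxwell equations.}\label{sec:maxwell}

In this section $u_f=(E_f,H_f)$ is the solution of \eqref{eq:maxwell}. The limits of all six components can be prescribed independently.

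\begin{theorem}\label{thm:maxwell}
For Lipschitz $\eps$ and $\mu$, Theorems~\ref{thm:main} and~\ref{thm:time} and Propositions~\ref{pro:approx} and~\ref{pro:shadow} hold for \eqref{eq:maxwell}, with $\psi$ having six components. In Theorems~\ref{thm:main}(b) and~\ref{thm:time} the sequence can be chosen such that the norms of both $E_{f_k}$ and $H_{f_k}$ tend to infinity.
\end{theorem}

\begin{proof}
Three arguments in Section~\ref{sec:wave} depend on the equation, and we replace them in turn.

\emph{Step I:} We show that $\di_tv_g=0$ in $\Sc(\Sigma)$ under the assumptions of Lemma~\ref{lem:sweep}. This is all that Proposition~\ref{pro:approx} requires. The time derivative removes the static charges which the source leaves behind.

Let $Y$ and $r$ be as in the proof of that lemma. Let $\tilde v$ be a mollification of $v_g$ in time with radius less than $r$, and put $w=(E,H):=\di_t\tilde v$. In the $2r$-neighborhood of $Y$ we have $P\tilde v=Pw=0$. Thus $\eps E$ and $\mu H$ are curls there, and
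\[
 \diver E=-E\cdot\nabla\log\eps,\qquad\diver H=-H\cdot\nabla\log\mu .
\]
The time derivatives, curls and divergences of $E$ and $H$ are square integrable, so $w\in H^1_{\rm loc}$ in this neighborhood. Taking the curl of both equations in $Pw=0$ gives
\begin{align*}
 c^{-2}\di_t^2E-\Delta E&=\nabla(E\cdot\nabla\log\eps)-\di_t(\nabla\mu\times H),\\
 c^{-2}\di_t^2H-\Delta H&=\nabla(H\cdot\nabla\log\mu)+\di_t(\nabla\eps\times E).
\end{align*}
This system has the form \eqref{eq:A}. By the claim in the proof of Lemma~\ref{lem:sweep}, $w$ vanishes for $|x-\gamma_s(t)|<r/2$. Letting the radius of the mollifier tend to zero, we obtain the same for $\di_tv_g$.

\emph{Step II:} Integrating the equation $P^*v_g=g$ against $\vartheta'$ shows that the electric and the magnetic part $W_1,W_2$ of the function in \eqref{eq:W} belong to $H(\curl;Q_p)$. The argument with step functions now gives $\curl(x_jW_i)=x_j\curl W_i$. This means that $\nabla x_j\times W_i=0$ for $j=1,2,3$, and hence $W=0$. The rest of the proof of Proposition~\ref{pro:approx} is unchanged.

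\emph{Step III:} For Proposition~\ref{pro:shadow} we keep the weight $\phi$ and estimate $u_f$ directly. Since $F$ is smooth, $E_f$ and $H_f$ lie in $C^1([0,T];L^2(\Omega))\cap C([0,T];H(\curl;\Omega))$. The quantities $e:=\frac12(\eps|E_f|^2+\mu|H_f|^2)$ and $J:=E_f\times H_f$ satisfy $\di_te+\diver J=0$ and $|J|\le ce$. The Lipschitz function $m:=\exp(-C_0t)\phi_+$ vanishes on $\Gamma$, so $mE_f(t)\in H_0(\curl;\Omega)$. Therefore
\[
 0\le\int_\Omega(me)|_{t=T}=\int_{\Omega_T}(e\,\di_tm+J\cdot\nabla m)
 \le-\int_{\{\phi>0\}}\exp(-C_0t)(\kappa+C_0\phi)\,e .
\]
As $\kappa$ is bounded, \eqref{eq:HJ} yields $\int_{\Zc_b}e\le C\int_{D^\Phi_T}e$.

The two theorems follow from the two propositions as before. For the last assertion we take all components of $\psi$ infinite on the swept set.
\end{proof}

\section{Subdomains that move faster than the waves.}\label{sec:fast}

One might hope to drop the restriction on the speed, perhaps after replacing $\Rc(K)$ by another set defined through travel times. We show that this is impossible. Let $\Omega=\{|x|<5\}$, $\Gamma=\di\Omega$ and $c=1$. Fix any $t_1\ge20$ and $T\ge t_1+5$, and write $s:=t-t_1$. For open sets $\Bc,\Dc\subset\Omega_T$ we consider the estimate
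\begin{equation}\label{eq:noloc}
 \|u_f\|_{L^2(\Bc)}\le C\|u_f\|_{L^2(\Dc)}\qquad\text{for all }f .
\end{equation}
By scaling, it fails for every $C$ exactly if there are waves that tend to infinity in $L^2(\Bc)$ and to zero in $L^2(\Dc)$.

\begin{theorem}\label{thm:fast}
\begin{itemize}
\item[(a)] For every $\omega>1$ there are a motion with $|V|\le\omega$ and a ball $D$ such that, for $\Dc=D^\Phi_T$, the estimate \eqref{eq:noloc} holds on a nonempty open set $\Bc\subset\Rc(\ol\Dc)$. This is true for \eqref{eq:wave} with $q=0$ and for \eqref{eq:maxwell} with $\eps=\mu=1$.
\item[(b)] Let $\eta=1/10$ and
\[
 \Bc=\bigl\{|x|<\tfrac\eta4,\ |s|<\tfrac\eta4\bigr\},\qquad
 \Dc=\bigl\{\bigl||x|-s\bigr|<\eta,\ |s-1-\tfrac{x_1}2|<\eta\bigr\}.
\]
Every time slice of $\ol\Dc$ has connected complement in $\Omega$ and is disjoint from $\{|x|\le1/2\}$. The estimate \eqref{eq:noloc} holds for the two equations in (a), but it fails for \eqref{eq:wave} with any constant $q<0$.
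\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step I:} We give a criterion for \eqref{eq:noloc}. Let $\Box:=\di_t^2-\Delta$, and for $g\in L^2(\Bc)$ let $w$ be the retarded solution of $\Box w=g$ in $\R^4$. Suppose that a smooth function $\chi$ equals $1$ on $\Bc$ and that, for all such $g$, the function $\chi w$ is supported in a fixed compact subset of $\Omega_T$ and $\supp w\cap\supp d\chi\subset\Dc$. Then $\Box(\chi w)=g+h$, where $h\in L^2(\Dc)$ and $\|h\|_{L^2}\le C\|g\|_{L^2}$ by the energy estimate. Every $u\in L^2(\Omega_T)$ with $\Box u=0$ is orthogonal to $g+h$, so $\|u\|_{L^2(\Bc)}\le C\|u\|_{L^2(\Dc)}$. This applies to each component of $u_f$ for both equations in (a).

\emph{Step II:} Let $z(t)$ be smooth with $|z|\le2$, $0\le\dot z\le\omega$, and $z=\omega s$ for $|\omega s|\le3/2$. The unit ball with center $(z(t),0,0)$ is carried by a motion with $|V|\le\omega$. Choose $\tau<1$ with $1<\omega\tau<3/2$. Up to time $t_1-\tau$ the closed ball stays in $\{x_1<0\}$, so $p:=(0,t_1-\tau)$ is reachable along the positive $x_1$-axis. At time $t_1$ the forward light cone of $p$ has radius $\tau<1$ and lies inside the ball. Hence Step I applies to a small neighborhood $\Bc$ of $p$, with a function $\chi(t)$ that drops from $1$ to $0$ near $t_1$. This proves (a).

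\emph{Step III:} In (b) we have $\bigl||x|-1\bigr|\le|x|/2+2\eta$ on $\ol\Dc$, and therefore
\begin{equation}\label{eq:ring}
 \tfrac12<|x|<\tfrac52,\qquad|x|-|s-1|\ge\tfrac12|x|-\eta>\eta\qquad\text{on }\ol\Dc .
\end{equation}
A nonempty time slice of $\ol\Dc$ is the intersection of a spherical shell with a slab of width $4\eta$. The inner ball of the shell has radius $s-\eta>3\eta$ and does not fit into the slab, so the complement is connected. By Huygens' principle, $w$ is supported in $\{||x|-s|\le\eta/2\}$. So Step I applies with $\chi=\chi_0(s-1-x_1/2)$, where $\chi_0$ drops from $1$ to $0$ within $[-\eta/2,\eta/2]$.

Now let $q<0$ be constant, and take $0\le\zeta\in C_c^\infty(\{|x|<\eta\})$ with $\int\zeta=1$. Let $U$ solve $PU=0$ in $\Omega_T$ with $U=0$ on $\di\Omega$ and $(U,\di_tU)=(0,-\zeta)$ at $s=1$. For $|s-1|\le4$ it agrees with the solution in free space, and $U=0$ on $\Dc$ by \eqref{eq:ring}. The retarded fundamental solution $G$ of $\Box$ is a positive measure with $G*G=(8\pi)^{-1}\one_{\{t>|x|\}}$. Duhamel iteration gives
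\[
 U=\sum_{k\ge1}|q|^{k-1}\,G^{*k}(\cdot,1-s)*\zeta\ \ge\ \frac{|q|}{8\pi}\qquad\text{on }\Bc .
\]
Let $g\in L^2(\Bc\cup\Dc)$ be non-radiating. Every point of $\Omega\times(6,7)$ lies on a radial sweep of the form \eqref{eq:tent} that is back on $\Gamma$ by time $13$. Hence $v_g=0$ in $\Omega\times(6,7)$ by Lemma~\ref{lem:sweep}, and Green's formula on $\Omega\times(13/2,T)$ gives $\langle g,U\rangle=0$. It follows that $U$ is a limit of waves $u_f$ in $L^2(\Bc\cup\Dc)$. This contradicts \eqref{eq:noloc}.
\end{proof}

\section*{Appendix. Local unique continuation for Lipschitz coefficients.}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{equation}{0}
\setcounter{theorem}{0}

The Gaussian multiplier and the final complex analytic step in the following proof are due to Tataru \cite{Tat}; see \cite{LL} for an exposition. We add a mollification in $x$ at scale $1/\tau$ to handle the terms in divergence form. We write $\di_0=\di_t$.

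\begin{theorem}\label{thm:ucp}
Let $c(x)$ be positive and Lipschitz, and let $A(x),A_0(x),\dots,A_3(x)$ be bounded measurable matrices. Near a point $p\in\R^4$ let $w\in H^1$ be a vector-valued solution of
\begin{equation}\label{eq:A}
 c^{-2}\di_t^2w-\Delta w=Aw+\sum_{\alpha=0}^3\di_\alpha(A_\alpha w).
\end{equation}
Let $\psi\in C^2$ satisfy $\psi(p)=0$ and $|\di_t\psi|<c|\nabla\psi|$ at $p$. If $w=0$ where $\psi>0$, then $w=0$ near $p$.
\end{theorem}

\begin{proof}
\emph{Step I:} We conjugate the equation. Write $\xi=(t,x)$, and assume that $p=0$ and that $N:=d\psi(0)$ is a unit vector. With $g_0:=c^{-2}$ and $g_1=g_2=g_3:=-1$ we have $\sum_\alpha g_\alpha(0)N_\alpha^2=:-2\kappa<0$. For some $a>0$ the inequality $N\cdot\xi\le a|\xi|^2$ holds on $\supp w$ near $0$. For a large $\lambda$ put
\[
 \varphi(\xi):=N\cdot\xi+\lambda(N\cdot\xi)^2-(2a+1)|\xi|^2,\qquad r:=\lambda^{-2}.
\]
Subscripts on $\varphi$ denote derivatives, and $\|\cdot\|$ is the norm of $L^2(\R^4)$. Constants $C,C_1$ are independent of $\lambda$ and $\tau$, and all estimates are meant for $\tau$ large depending on $\lambda$.

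We have $\varphi\le-|\xi|^2$ on $\supp w\cap\{|\xi|\le r\}$, and $|d\varphi-N|\le C/\lambda$ for $|\xi|\le3r$. Let $z:=\chi w$, where $\chi\in C_c^\infty(\{|\xi|<r\})$ equals $1$ near $0$. Then $z$ solves \eqref{eq:A} with an additional term $R\in L^2$ on the right, and $\varphi$ has a negative upper bound on $\supp R$. Define
\[
 Q:=e^{r\di_t^2/(2\tau)}e^{\tau\varphi},\qquad Y_\alpha:=\di_\alpha-r\varphi_{\alpha0}\di_t,\qquad Z_\alpha:=Y_\alpha-\tau\varphi_\alpha .
\]
The operator $Q$ commutes with functions of $x$, and $Q\di_\alpha=Z_\alpha Q$ because $\varphi$ is quadratic. So $v:=Qz$ satisfies
\begin{equation}\label{eq:conj}
 Lv:=\sum_\alpha g_\alpha Z_\alpha^2v=Av+\sum_\alpha Z_\alpha(A_\alpha v)+QR .
\end{equation}
Moreover $Z_\alpha^*=-Y_\alpha-\tau\varphi_\alpha$ and $[Z_\alpha^*,Z_\beta]=2\tau m_{\alpha\beta}$, with the constants
\begin{equation}\label{eq:m}
 m_{\alpha\beta}:=\varphi_{\alpha\beta}-r\varphi_{\alpha0}\varphi_{\beta0},\qquad|m_{\alpha\beta}-2\lambda N_\alpha N_\beta|\le C .
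\end{equation}

The function $e^{\tau\varphi}z$ is supported in $\{|\xi|<r\}$ and has $H^1$-norm $O(\tau)$, and $e^{r\di_t^2/(2\tau)}$ is convolution in $t$ with a Gaussian of variance $r/\tau$. Hence there is $\delta=\delta(\lambda)>0$ such that the following functions have norm $O(e^{-2\delta\tau})$:
\begin{itemize}
\item the function $QR$;
\item the parts of $\di_t^kv$ and $\di_t^k\nabla v$, $k\le3$, with time frequencies of modulus above $\tau$;
\item the restrictions of $t^l\di_t^kv$ and $t^l\di_t^k\nabla v$, $k,l\le3$, to $\{|t|>2r\}$.
\end{itemize}

\emph{Step II:} We show that $\|v\|\le e^{-\delta\tau}$ for all large $\tau$, if $\lambda$ is large enough. Suppose that this fails along a sequence $\tau\to\infty$. Then the functions just listed are negligible compared with $\|v\|$. In the estimates below, each $\di_t$ therefore costs a factor $C\tau$, and we may use $|d\varphi-N|\le C/\lambda$.

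Testing \eqref{eq:conj} with $v$ gives $\|\nabla v\|^2\le C\tau\|v\|\|\nabla v\|+C\tau^2\|v\|^2$, so $\|\nabla v\|\le C_1\tau\|v\|$. Let $S$ be a standard mollifier in $x$ of radius $(2C_1\tau)^{-1}$, and put $y:=Sv$. Then $y$ is smooth and rapidly decreasing, and $\|y\|\ge\|v\|/2$. If $\Pi$ is a product of $k\le3$ factors $Z_\alpha$ or $Z_\alpha^*$, at most one of which has $\alpha\ne0$, then
\begin{equation}\label{eq:prod}
 \|\Pi v\|+\|\Pi y\|\le C\tau^k\|v\| .
\end{equation}

We first bound $Ly$ from above. We have
\[
 Ly=SLv+[g_0,S]Z_0^2v+\sum_\alpha g_\alpha\bigl(2[Z_\alpha,S]Z_\alpha v+[Z_\alpha,[Z_\alpha,S]]v\bigr).
\]
The operators $S\di_j$, $j=1,2,3$, have norm at most $C\tau$, while $Z_0$ and $Z_j-\di_j$ commute with functions of $x$. So \eqref{eq:conj} gives $\|SLv\|\le C\tau\|v\|$. Since $g_0$ is Lipschitz, $[g_0,S]$ has norm at most $C/\tau$. The commutator $[Z_\alpha,S]=-\tau[\varphi_\alpha,S]$ is a convolution of norm at most $C\lambda$, and the double commutator has norm at most $C\lambda^2$. Thus
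\begin{equation}\label{eq:upper}
 \|Ly\|\le C\lambda\tau\|v\| .
\end{equation}

For the lower bound we expand $\|Ly\|^2-\|L^*y\|^2$, where $L^*=\sum_\alpha g_\alpha Z_\alpha^{*2}$, and integrate by parts. The operators $Z_0,Z_0^*$ commute with $g_0$. A derivative can fall on $g_0$ only in the terms with $\{\alpha,\beta\}=\{0,j\}$, $j\ne0$. Each resulting error contains $\di_jg_0$, two factors with index $0$ and one with index $j$, so it is at most $C\tau^3\|v\|^2$ by \eqref{eq:prod}. Hence
\[
 \|Ly\|^2\ge\sum_{\alpha,\beta}\bigl\langle g_\alpha g_\beta[Z_\alpha^{*2},Z_\beta^2]y,y\bigr\rangle-C\tau^3\|v\|^2 .
\]
Here $[Z_\alpha^{*2},Z_\beta^2]=8\tau m_{\alpha\beta}Z_\alpha^*Z_\beta-8\tau^2m_{\alpha\beta}^2$. One more integration by parts, together with \eqref{eq:m} and \eqref{eq:prod}, gives
\begin{equation}\label{eq:lower}
 \|Ly\|^2\ge16\lambda\tau\Bigl\|\sum_\alpha N_\alpha g_\alpha Z_\alpha y\Bigr\|^2-C\tau^3\|v\|^2 .
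\end{equation}
Each $g_\alpha Y_\alpha$ is skew-symmetric. For large $\lambda$ it follows that
\[
 \Bigl\langle\sum_\alpha N_\alpha g_\alpha Z_\alpha y,y\Bigr\rangle
 =-\tau\int\sum_\alpha g_\alpha N_\alpha\varphi_\alpha|y|^2\ge\kappa\tau\|y\|^2 .
\]
So the norm in \eqref{eq:lower} is at least $\kappa\tau\|v\|/2$. Comparing with \eqref{eq:upper}, we find $(4\kappa^2\lambda-C)\tau^3\le C\lambda^2\tau^2$. If $\lambda$ was chosen large enough, this is false as $\tau\to\infty$.

\emph{Step III:} Let $\zeta\in L^2(\R^4)$ have bounded time frequencies. The function
\[
 h(\tau):=\int e^{\tau(\varphi+\delta)}z\cdot\zeta\,d\xi
\]
is entire, of exponential type, and bounded on the imaginary axis. For $\tau>0$ it equals $e^{\delta\tau}\langle v,e^{-r\di_t^2/(2\tau)}\zeta\rangle$, so by Step II it is also bounded on the positive real axis. By the Phragm\'en--Lindel\"of theorem it is bounded in the right half-plane. The Paley--Wiener theorem now shows that the image of the measure $z\cdot\zeta\,d\xi$ under $\varphi+\delta$ is supported in $(-\infty,0]$. Thus $\int\vartheta(\varphi+\delta)\,z\cdot\zeta\,d\xi=0$ for all $\vartheta\in C_c((0,\infty))$. Such $\zeta$ are dense in $L^2(\R^4)$, so $z=0$ in $\{\varphi>-\delta\}$, which is a neighborhood of $p$.
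\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Ell} M.~Eller. Unique continuation for solutions to Maxwell's system with non-analytic anisotropic coefficients. \emph{J. Math. Anal. Appl.} 284 (2003), 698--710.
\bibitem{EINT} M.~Eller, V.~Isakov, G.~Nakamura, and D.~Tataru. Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems. In \emph{Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar XIV}, North-Holland, 2002, 329--349.
\bibitem{ER} G.~Eskin and J.~Ralston. On the determination of moving boundaries for hyperbolic equations. arXiv:0902.4497, 2009.
\bibitem{Geb} B.~Gebauer. Localized potentials in electrical impedance tomography. \emph{Inverse Probl. Imaging} 2 (2008), 251--269.
\bibitem{GS} R.~Griesmaier and S.~Senapati. Localizing acoustic and electromagnetic waves in space and time. arXiv:2603.01728, 2026.
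\bibitem{HLL} B.~Harrach, Y.-H.~Lin, and H.~Liu. On localizing and concentrating electromagnetic fields. \emph{SIAM J. Appl. Math.} 78 (2018), 2558--2574.
\bibitem{HPS} B.~Harrach, V.~Pohjola, and M.~Salo. Monotonicity and local uniqueness for the Helmholtz equation. \emph{Anal. PDE} 12 (2019), 1741--1771.
\bibitem{HL} S.~Honda and J.~Lu. Gel'fand's inverse problem under Ricci curvature bounds. arXiv:2602.14527, 2026.
\bibitem{LL} C.~Laurent and M.~L\'eautaud. Lectures on unique continuation for waves. arXiv:2307.02155, 2023.
\bibitem{Ste} P.~Stefanov. Inverse scattering problem for moving obstacles. \emph{Math. Z.} 207 (1991), 461--480.
\bibitem{Str} A.~Strohmaier. On the local structure of the Klein--Gordon field on curved spacetimes. \emph{Lett. Math. Phys.} 54 (2000), 249--261.
\bibitem{SW} A.~Strohmaier and E.~Witten. The timelike tube theorem in curved spacetime. arXiv:2303.16380, 2023.
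\bibitem{Tat} D.~Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.
\end{thebibliography}
}

\end{document}
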